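\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbf D}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fs}{\mathfrak s}
\newcommand{\av}{\mathsf m}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Homogenization of the Dirichlet problem: a short proof]
{Homogenization of the Dirichlet problem with lower order terms:
A short proof of the two-parametric estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
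Let $\cO\subset\R^d$ be a bounded $C^{1,1}$ domain. Let $B_{D,\eps}$ be a
selfadjoint strongly elliptic second order system in $\cO$ with the Dirichlet
condition, $\eps$-periodic coefficients, and unbounded lower order terms.
Meshkova and Suslina approximated the generalized resolvent
$(B_{D,\eps}-\zeta Q_0(\cdot/\eps))^{-1}$ in the $(L_2\to L_2)$- and
$(L_2\to H^1)$-norms, with errors controlled in both $\eps$ and $\zeta$.
We give a short self-contained proof of their theorem. Both estimates come
from one inequality, applied to two test functions. The proof uses no
Floquet--Bloch theory, flux correctors, or boundary layer problem, and it
improves the dependence of the constants on $\arg\zeta$.
\end{abstract}

\maketitle

\section*{Introduction}

This note belongs to the theory of operator error estimates in periodic
homogenization. General accounts can be found in \cite{ZhPas16,Sh}.

\subsection{Statement of the problem}
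For a function $h$ periodic with respect to a lattice $\Gamma\subset\R^d$, we
write $h^\eps(x)=h(x/\eps)$ and denote its mean value by $\ol h$. Let $\cO$ be
a bounded $C^{1,1}$ domain. Let $B_{D,\eps}$ be the operator in
$L_2(\cO;\C^n)$ given by the expression
\begin{equation}\label{B}
B_\eps=b(\D)^*g^\eps b(\D)+\sum_{j=1}^d\bigl(a_j^\eps D_j+D_j(a_j^\eps)^*\bigr)
+Q^\eps+\lambda Q_0^\eps
\end{equation}
with the Dirichlet condition. The periodic matrices $g$ and $Q_0$ are bounded
and positive definite, while $a_j$ and $Q$ may be unbounded. The constant
$\lambda$ makes the operator positive. The problem is to compare
$$
R_\eps(\zeta)=(B_{D,\eps}-\zeta Q_0^\eps)^{-1}
\quad\text{with}\quad
R_0(\zeta)=(B_D^0-\zeta\ol{Q_0})^{-1},
$$
where $B_D^0$ is the effective operator, uniformly in $\eps$ and $\zeta$.

\subsection{A survey of known results}
In $\R^d$, sharp operator estimates were obtained by Birman and Suslina
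\cite{BSu} by a spectral method, and by Zhikov and Pastukhova \cite{ZhPas} by
shifts and Steklov smoothing. Unbounded lower order terms were treated by the
first method in \cite{SuAA} and by the second in \cite{PasT}. In a bounded
domain, the sharp $L_2$-estimate is due to Griso \cite{Gr} for scalar
equations, and to Kenig, Lin, and Shen \cite{KLS} and Suslina \cite{Su13} for
systems. Xu \cite{Xu} added bounded lower order terms. The dependence on
$\zeta$ for operators without lower order terms was found in \cite{Su15}; see
also \cite{W}.

For the operator \eqref{B} the problem was solved by Meshkova and Suslina
\cite[Theorems 2.5--2.7]{MSu17}. Their proof starts from the two-parametric
theorem in $\R^d$ \cite{MSu15}, which rests on the spectral analysis of
\cite{SuAA}. It then introduces a boundary layer problem and estimates its
solution in $H^1$ and, by duality, in $L_2$. The last step requires more than
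a dozen separate bounds. We know of no other proof of the full statement.

For operators without lower order terms there are more direct arguments. Shen
and Zhuge \cite{ShZh} (see also \cite{Sh}) avoid the theorem in $\R^d$ and the
boundary layer problem, with the help of flux correctors. Senik
\cite{Se20,Se26} derives a resolvent identity with an interior part and a
boundary part, in the much wider locally periodic setting. These papers, in
which the spectral parameter is fixed, are the closest to ours in method.

\subsection{Main results}
Let $\zeta=|\zeta|e^{i\phi}$ with $0<\phi<2\pi$, and put
\begin{equation}\label{c}
c(\phi)=1\ \text{ for }\phi\in[\pi/2,3\pi/2],\qquad
c(\phi)=|\sin\phi|^{-1}\ \text{ otherwise}.
\end{equation}
We prove that, for all $|\zeta|\ge1$ and $0<\eps\le1$,
\begin{align}
\|R_\eps(\zeta)-R_0(\zeta)\|_{L_2(\cO)\to L_2(\cO)}
&\le Cc(\phi)^2\eps|\zeta|^{-1/2},\label{main1}\\
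\|R_\eps(\zeta)-R_0(\zeta)-\eps K_D(\eps;\zeta)\|_{L_2(\cO)\to H^1(\cO)}
&\le Cc(\phi)^2\bigl(\eps^{1/2}|\zeta|^{-1/4}+\eps\bigr).\label{main2}
\end{align}
The hypotheses and the corrector $K_D(\eps;\zeta)$ are those of \cite{MSu17}.
There $\eps$ is assumed to be small, \eqref{main1} has the factor $c(\phi)^5$,
and the last term of \eqref{main2} has the factor $c(\phi)^4$. We also prove
the two companion estimates, for the flux and for the approximation with the
boundary layer term. Thus Theorems~\ref{T1}--\ref{T3} below contain
Theorems~2.5--2.7 of \cite{MSu17}.

\subsection{Method}
Three observations make the proof short.

First, we regard the identity operator as a derivative $D_0$ and dominate all
coefficients by a single periodic weight $\omega$. The lower order terms then
need no separate treatment, and the residual of the first order approximation
is given by the one formula \eqref{identity}.

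Second, the oscillating terms of this formula, and the term containing
$\zeta(Q_0^\eps-\ol{Q_0})$, all have the form $(h^\eps S_\eps f,\eta)$ with
$\ol h=0$. Here $S_\eps$ is the Steklov smoothing. The Poincar\'e inequality
on a cell bounds such an expression as soon as $h/\omega\in L_2$. So no
potential for $h$ has to be constructed.

Third, in the norm $\|\D\eta\|+|\zeta|^{1/2}\|\eta\|$ the large parameter costs
no extra work. The boundary condition adds one term to the residual, and we
arrive at inequality \eqref{key}. Testing it with the error gives
\eqref{main2}. Testing it with the resolvent applied to the error gives
\eqref{main1}.

Several ingredients are borrowed. Steklov smoothing and the bounds
\eqref{S1}, \eqref{S2} come from \cite{ZhPas}. The numbering of correctors from
$0$ to $d$ appears in \cite{Xu}. We know the idea of moving a derivative onto
the slow factor and then using the zero mean directly from Senik's work; see
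\cite{Se20}, and compare the unfolding estimates of \cite{Gr}. Cut-off followed
by duality goes back to \cite{Gr,Su13}, and we use it in the economical form of
\cite{ShZh}, where the norm of the test function near the boundary is kept in
the estimate. What is added here is the weighted, parameter-dependent form of
these ideas, which covers the whole theorem at once.

Apart from textbook facts on Sobolev spaces and the Lax--Milgram lemma, the
only result we quote is the $H^2$-regularity \eqref{reg} for systems with
constant coefficients.

\subsection{Plan of the paper}
Sections~\ref{s1} and~\ref{s2} contain the definitions and the statements.
Section~\ref{s3} collects elementary inequalities. The residual is estimated in
Section~\ref{s4}. Estimates \eqref{main2} and \eqref{main1} are proved in
Sections~\ref{s5} and~\ref{s6}. Section~\ref{s7} records two by-products.

\subsection{Notation}
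We put $D_j=-i\partial_j$, $\D=(D_1,\dots,D_d)$, and $D_0=I$. Latin indices
run from $1$ to $d$, and Greek indices from $0$ to $d$. The symbols
$\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L_2(\R^d)$. Target spaces are omitted
from the notation. The complex conjugate of $\zeta$ is $\zeta^*$. We write
$X\lesssim Y$ if $X\le CY$, where $C$ depends only on the data listed in
Subsection~\ref{ss-op} and on $\cO$. Throughout, $0<\eps\le1$.

\section{The operator in $\R^d$ and the effective operator}\label{s1}

\subsection{The Steklov smoothing}
Let $\Omega$ be the open parallelepiped centered at the origin whose edges form
a basis of $\Gamma$, and let $r=\operatorname{diam}\Omega$. The operator
$$
(S_\eps f)(x)=|\Omega|^{-1}\int_\Omega f(x-\eps z)\,dz
$$
commutes with differentiation.

\subsection{The operator $B_\eps$}\label{ss-op}
Let $b(\D)=\sum_jb_jD_j$, where the constant $(m\times n)$-matrices $b_j$
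satisfy
$$
\alpha_0|\xi|^2\mathbf 1_n\le b(\xi)^*b(\xi)\le\alpha_1|\xi|^2\mathbf 1_n,
\qquad \xi\in\R^d,\quad \alpha_0>0.
$$
The matrix $g$ has size $m\times m$, and $a_j$, $Q$, $Q_0$ have size
$n\times n$. All are $\Gamma$-periodic, and
$$
g>0,\quad Q_0>0,\quad g^{\pm1},Q_0^{\pm1}\in L_\infty,\qquad
a_j\in L_\rho(\Omega),\qquad Q=Q^*\in L_s(\Omega).
$$
Here $\rho=2$, $s=1$ if $d=1$, and $\rho>d$, $s>d/2$ if $d\ge2$. Put
$$
A_{jk}=b_j^*gb_k,\qquad A_{0k}=a_k,\qquad A_{j0}=a_j^*,\qquad
A_{00}=Q+\lambda Q_0 .
$$
Then \eqref{B} corresponds to the Hermitian form
$$
\fb_\eps[u,\eta]=\sum_{\alpha,\beta}
(A_{\alpha\beta}^\eps D_\beta u,D_\alpha\eta),\qquad u,\eta\in H^1(\R^d).
$$
As in \cite{MSu17}, the real constant $\lambda$ is chosen so that, for some
$c_*>0$,
\begin{equation}\label{pos}
\fb_\eps[u,u]\ge c_*\|\D u\|^2,\qquad u\in H^1(\R^d),\quad 0<\eps\le1 .
\end{equation}
Any such choice is allowed. The \emph{data} are $d,m,n,\rho,s,\alpha_0,\alpha_1$,
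the lattice, the norms of the coefficients in the classes above, and
$\lambda,c_*$. (In \cite{MSu17} the last two are particular functions of the
others.)

We introduce the weights
$$
\omega=\omega_0=1+\sum_j|a_j|+|Q|^{1/2},\qquad\omega_1=\dots=\omega_d=1,
$$
so that $|A_{\alpha\beta}|\lesssim\omega_\alpha\omega_\beta$. We have
$\omega\in L_p(\Omega)$ with $p=\min\{\rho,2s\}$. H\"older's inequality and the
Sobolev embedding $H^1(\Omega)\subset L_{2p/(p-2)}(\Omega)$ give
\begin{equation}\label{sob}
\|\omega f\|_{L_2(y+\Omega)}\lesssim\|f\|_{H^1(y+\Omega)},\qquad y\in\R^d .
\end{equation}

\subsection{The effective operator}
Let $\Lambda$ and $\wt\Lambda$ be the periodic weak solutions, with zero mean,
of the cell problems
\begin{equation}\label{cell}
b(\D)^*g\bigl(b(\D)\Lambda+\mathbf 1_m\bigr)=0,\qquad
b(\D)^*g\,b(\D)\wt\Lambda+\sum_jD_ja_j^*=0 .
\end{equation}
For periodic $f$, Fourier series give
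$\|b(\D)f\|^2_{L_2(\Omega)}\ge\alpha_0\|\D f\|^2_{L_2(\Omega)}$. So by the
Lax--Milgram lemma both solutions exist, and their $H^1(\Omega)$-norms are
$\lesssim1$. Put
$$
\wt g=g\bigl(b(\D)\Lambda+\mathbf 1_m\bigr),\quad g^0=\ol{\wt g},\quad
V=\ol{(b(\D)\Lambda)^*g\,b(\D)\wt\Lambda},\quad
W=\ol{(b(\D)\wt\Lambda)^*g\,b(\D)\wt\Lambda}.
$$
The effective operator is
$$
B^0=b(\D)^*g^0b(\D)-b(\D)^*V-V^*b(\D)+\sum_j\ol{(a_j+a_j^*)}D_j
+\ol Q-W+\lambda\ol{Q_0}.
$$
To rewrite it in the index notation, let
$$
N_0=\wt\Lambda,\quad N_k=\Lambda b_k,\qquad
\wt A_{\alpha\beta}=A_{\alpha\beta}+\sum_kA_{\alpha k}D_kN_\beta,\qquad
A^0_{\alpha\beta}=\ol{\wt A_{\alpha\beta}} .
$$
Note that $\wt A_{j\beta}\in L_2(\Omega)$ and
\begin{equation}\label{size}
|\wt A_{\alpha\beta}|\lesssim\omega\,(\omega+|\D N_\beta|),\qquad
|A^0_{\alpha\beta}|\lesssim1 .
\end{equation}

\begin{lemma}\label{L-alg}
We have $\sum_jD_j\wt A_{j\beta}=0$ for each $\beta$, and
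$B^0=\sum_{\alpha,\beta}D_\alpha A^0_{\alpha\beta}D_\beta$.
\end{lemma}

\begin{proof}
Since $\wt A_{jk}=b_j^*\wt gb_k$ and
$\wt A_{j0}=a_j^*+b_j^*g\,b(\D)\wt\Lambda$, the first claim restates
\eqref{cell}. Test the first equation in \eqref{cell} with $\wt\Lambda$, and the
second with $\Lambda$ and with $\wt\Lambda$. This gives
$$
\ol{g\,b(\D)\wt\Lambda}=-V,\qquad \sum_k\ol{a_kD_k\Lambda}=-V^*,\qquad
\sum_k\ol{a_kD_k\wt\Lambda}=-W .
$$
Hence $A^0_{jk}=b_j^*g^0b_k$, $A^0_{j0}=\ol{a_j^*}-b_j^*V$,
$A^0_{0k}=\ol{a_k}-V^*b_k$, and $A^0_{00}=\ol Q+\lambda\ol{Q_0}-W$.
\end{proof}

Let $\fb^0[u,\eta]=\sum_{\alpha,\beta}(A^0_{\alpha\beta}D_\beta u,D_\alpha\eta)$
be the form of $B^0$. The next fact is known from \cite{MSu15}. We reprove it
in Subsection~\ref{ss-pos} and do not use it in any proof before that.

\begin{lemma}\label{L-pos}
The form $\fb^0$ is Hermitian, and $\fb^0[u,u]\ge c_*\|\D u\|^2$ for
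$u\in H^1(\R^d)$.
\end{lemma}

The corrector is built from the operator
$$
K_\eps u=\Lambda^\eps S_\eps b(\D)u+\wt\Lambda^\eps S_\eps u
=\sum_\beta N_\beta^\eps S_\eps D_\beta u .
$$

\section{Statement of the problem. Main results}\label{s2}

\subsection{The original and the homogenized problems}
Functions in $H^1_0(\cO)$ and right-hand sides in $L_2(\cO)$ are extended by
zero, unless another extension is named. The restrictions of $\fb_\eps$ and
$\fb^0$ to $H^1_0(\cO)$ generate the positive selfadjoint operators
$B_{D,\eps}$ and $B_D^0$. Put
$$
\fs_\eps[u,\eta]=\fb_\eps[u,\eta]-\zeta(Q_0^\eps u,\eta),\qquad
\fs^0[u,\eta]=\fb^0[u,\eta]-\zeta(\ol{Q_0}u,\eta).
$$
If $\eta\in H^1_0(\cO)$, these expressions depend only on $u|_\cO$. For
$F\in L_2(\cO)$ and $\zeta\notin[0,\infty)$, the functions
$u_\eps=R_\eps(\zeta)F$ and $u_0=R_0(\zeta)F$ are the elements of $H^1_0(\cO)$
such that
\begin{equation}\label{weak}
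\fs_\eps[u_\eps,\eta]=(F,\eta)=\fs^0[u_0,\eta],\qquad\eta\in H^1_0(\cO).
\end{equation}

By Lemma~\ref{L-pos}, $B^0$ is a strongly elliptic system with constant
coefficients. For such a system in a bounded $C^{1,1}$ domain, every
$f\in H^1_0(\cO)$ with $B^0f\in L_2(\cO)$ belongs to $H^2(\cO)$, and
\begin{equation}\label{reg}
\|f\|_{H^2(\cO)}\lesssim\|B^0f\|_{L_2(\cO)}+\|f\|_{H^1(\cO)};
\end{equation}
see \cite[Theorems 4.16 and 4.18]{McL}.

Fix a linear extension operator $P_\cO$ that is bounded from $H^l(\cO)$ to
$H^l(\R^d)$ for $l=0,1,2$ \cite[Chapter VI]{St}. Its norms are counted among
the characteristics of $\cO$. Put
$$
\wt u_0=P_\cO u_0,\qquad v_\eps=\wt u_0+\eps K_\eps\wt u_0,\qquad
K_D(\eps;\zeta)F=(K_\eps\wt u_0)|_\cO .
$$

\subsection{Formulation of the results}
In the following theorems $0<\eps\le1$, $\zeta\in\C\setminus[0,\infty)$,
$|\zeta|\ge1$, and $F\in L_2(\cO)$.

\begin{theorem}\label{T1}
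We have
$$
\|u_\eps-u_0\|_{L_2(\cO)}\lesssim c(\phi)^2\eps|\zeta|^{-1/2}\|F\| .
$$
\end{theorem}

\begin{theorem}\label{T2}
We have
\begin{equation}\label{H1}
\|u_\eps-v_\eps\|_{H^1(\cO)}\lesssim
c(\phi)^2\bigl(\eps^{1/2}|\zeta|^{-1/4}+\eps\bigr)\|F\| .
\end{equation}
The same bound holds for the $L_2(\cO)$-norm of
\begin{equation}\label{flux}
g^\eps b(\D)u_\eps-\wt g^\eps S_\eps b(\D)\wt u_0
-g^\eps(b(\D)\wt\Lambda)^\eps S_\eps\wt u_0 .
\end{equation}
\end{theorem}

\begin{theorem}\label{T3}
Let $w_\eps\in H^1(\cO)$ be the weak solution of
$(B_\eps-\zeta Q_0^\eps)w_\eps=0$ in $\cO$ with $w_\eps=\eps K_\eps\wt u_0$ on
$\partial\cO$. Then
$$
\|u_\eps-v_\eps+w_\eps\|_{H^1(\cO)}\lesssim c(\phi)^2\eps\|F\| .
$$
\end{theorem}

The function $w_\eps$ plays no part in the proofs of Theorems~\ref{T1}
and~\ref{T2}.

\section{Auxiliary statements}\label{s3}

Let $\mu=\max\{1,|\zeta|^{1/2}\}$. For a measurable set $G\subset\R^d$ put
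$$
\|\eta\|_{1,\mu,G}=\|\D\eta\|_{L_2(G)}+\mu\|\eta\|_{L_2(G)},\qquad
G^+=\{x:\dist(x,G)<r\eps\}.
$$
We write $\|\eta\|_{1,\mu}$ when $G=\R^d$, and we put
$$
\|u\|_{2,\mu}=\|u\|_{H^2(\R^d)}+\mu\|u\|_{H^1(\R^d)}+\mu^2\|u\| .
$$

\subsection{Boundedness of the forms}
Let $\Omega_y=y+\eps\Omega$. After rescaling, \eqref{sob} reads
\begin{equation}\label{sob-eps}
\|\omega^\eps f\|_{L_2(\Omega_y)}\lesssim
\|f\|_{L_2(\Omega_y)}+\eps\|\D f\|_{L_2(\Omega_y)} .
\end{equation}

\begin{lemma}
Let $f,\eta\in H^1(\R^d)$, and let $f=0$ outside $G$. Then
\begin{align}
\|\omega^\eps\eta\|_{L_2(G)}&\lesssim\|\eta\|_{H^1(G^+)},\label{mult}\\
|\fs_\eps[f,\eta]|+|\fs^0[f,\eta]|&\lesssim
\|f\|_{1,\mu}\|\eta\|_{1,\mu,G^+}.\label{bdd}
\end{align}
\end{lemma}

\begin{proof}
Summing the squares of \eqref{sob-eps} over the cells $\Omega_y$,
$y\in\eps\Gamma$, that meet $G$, we get \eqref{mult}. The integrands in
\eqref{bdd} vanish almost everywhere outside $G$. So \eqref{bdd} follows from
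\eqref{mult}, the Cauchy inequality, and the bounds
$|A_{\alpha\beta}|\lesssim\omega_\alpha\omega_\beta$,
$|A^0_{\alpha\beta}|\lesssim1$, $|\zeta|\le\mu^2$.
\end{proof}

\subsection{Properties of the smoothing operator}

\begin{lemma}
Let $f\in L_2(\R^d)$ and $\eta\in H^1(\R^d)$, and let $h$ be a periodic
matrix-valued function. Then
\begin{align}
\|S_\eps\eta-\eta\|&\lesssim\eps\|\D\eta\|,\label{S1}\\
\|h^\eps S_\eps f\|_{L_2(G)}&\lesssim\|h\|_{L_2(\Omega)}\|f\|_{L_2(G^+)}.
\label{S2}
\end{align}
If $h/\omega\in L_2(\Omega)$ and $\ol h=0$, then
\begin{equation}\label{S3}
|(h^\eps S_\eps f,\eta)|\lesssim
\eps\|h/\omega\|_{L_2(\Omega)}\|f\|\,\|\D\eta\| .
\end{equation}
\end{lemma}

\begin{proof}
Averaging the inequality $\|\eta(\cdot-\eps z)-\eta\|\le\eps|z|\,\|\D\eta\|$
over $z\in\Omega$ gives \eqref{S1}.

Let $\av_y$ denote the mean over $\Omega_y$. Then $\av_y(h^\eps)=\ol h$, and by
Fubini's theorem
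\begin{equation}\label{fub}
\int\langle S_\eps f,\psi\rangle\,dx=\int\langle f(y),\av_y(\psi)\rangle\,dy
\end{equation}
whenever $S_\eps(|f|)\,|\psi|$ is integrable. On $G$ we have
$|S_\eps f|^2\le S_\eps(1_{G^+}|f|^2)$. Multiplying by $|h^\eps|^2$ and using
\eqref{fub}, we get \eqref{S2}.

For \eqref{S3}, apply \eqref{fub} with $\psi=(h^\eps)^*\eta$. This is legitimate
because $(h/\omega)^\eps S_\eps|f|$ and $\omega^\eps\eta$ are square integrable.
Since $\ol h=0$, we may subtract the constant $\av_y(\eta)$ from $\eta$ when
computing $\av_y(\psi)$. The Cauchy inequality, \eqref{sob-eps}, and the
Poincar\'e inequality on $\Omega_y$ then give
$$
|\av_y(\psi)|^2\le\ol{|h/\omega|^2}\;
\av_y\bigl(|\omega^\eps(\eta-\av_y(\eta))|^2\bigr)
\lesssim\eps^2\|h/\omega\|_{L_2(\Omega)}^2\,\av_y(|\D\eta|^2).
$$
It remains to note that $\int\av_y(|\D\eta|^2)\,dy=\|\D\eta\|^2$.
\end{proof}

By \eqref{sob}, $\|\omega N_\beta\|_{L_2(\Omega)}\lesssim1$. Hence \eqref{S2}
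yields, for $u\in H^1(\R^d)$,
\begin{equation}\label{K0}
\|K_\eps u\|_{L_2(G)}\le\|\omega^\eps K_\eps u\|_{L_2(G)}
\lesssim\|u\|_{H^1(G^+)} .
\end{equation}
For $u\in C_0^\infty(\R^d)$ the product rule gives
\begin{equation}\label{prod}
D_k(\eps K_\eps u)=\sum_\beta(D_kN_\beta)^\eps S_\eps D_\beta u+\eps K_\eps D_ku .
\end{equation}
By \eqref{S2}, \eqref{K0}, and density, $K_\eps$ is bounded from $H^2(\R^d)$ to
$H^1(\R^d)$, formula \eqref{prod} holds for all $u\in H^2(\R^d)$, and
\begin{equation}\label{K1}
\|\D(\eps K_\eps u)\|_{L_2(G)}\lesssim\|u\|_{H^1(G^+)}+\eps\|u\|_{H^2(\R^d)} .
\end{equation}

\subsection{An estimate near the boundary}
Let $(\partial\cO)_t=\{x\in\R^d:\dist(x,\partial\cO)<t\}$.

\begin{lemma}\label{L-strip}
For $f\in H^1(\R^d)$ and $t>0$ we have
$\|f\|^2_{L_2((\partial\cO)_t)}\lesssim t\|f\|\,\|\D f\|$.
\end{lemma}

\begin{proof}
The boundary is covered by finitely many graphs of Lipschitz functions on
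$\R^{d-1}$, each in its own Cartesian frame (by points if $d=1$). The
$t$-neighborhood of a graph with Lipschitz constant $L$ meets every line
parallel to the $x_d$-axis in a set of length at most $2(1+L)t$. On almost
every such line, $\sup|f|^2\le2\int|f|\,|\partial_df|\,dx_d$. Now integrate over
the lines and apply the Cauchy inequality.
\end{proof}

\section{The residual. Proof of Theorem~\ref{T3}}\label{s4}

\subsection{The residual of the first order approximation}
The next statement does not involve the domain.

\begin{proposition}\label{P-res}
For $\zeta\in\C$, $u\in H^2(\R^d)$, and $\eta\in H^1(\R^d)$ we have
\begin{equation}\label{res}
\bigl|\fs_\eps[u+\eps K_\eps u,\eta]-\fs^0[u,\eta]\bigr|
\lesssim\eps\|u\|_{2,\mu}\|\eta\|_{1,\mu}.
\end{equation}
\end{proposition}

\begin{proof}
By continuity we may take $u\in C_0^\infty(\R^d)$. By \eqref{S1},
$\|u-S_\eps u\|_{1,\mu}\lesssim\eps\|u\|_{2,\mu}$. So, in view of \eqref{bdd},
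it is enough to estimate
$$
\fs_\eps[S_\eps u+\eps K_\eps u,\eta]-\fs^0[S_\eps u,\eta].
$$
The part of this expression containing $\zeta$ is
$-\zeta((Q_0^\eps-\ol{Q_0})S_\eps u,\eta)-\eps\zeta(Q_0^\eps K_\eps u,\eta)$.
By \eqref{S3} and \eqref{K0}, its modulus is
$$
\lesssim\eps\mu^2\bigl(\|u\|\,\|\D\eta\|+\|u\|_{H^1}\|\eta\|\bigr)
\le\eps\|u\|_{2,\mu}\|\eta\|_{1,\mu}.
$$

For the remaining part put
$M_{\alpha\beta}=\wt A_{\alpha\beta}-A^0_{\alpha\beta}$. By \eqref{prod},
\begin{equation}\label{identity}
\fb_\eps[S_\eps u+\eps K_\eps u,\eta]-\fb^0[S_\eps u,\eta]
=\sum_{\alpha,\beta}(M_{\alpha\beta}^\eps S_\eps D_\beta u,D_\alpha\eta)
+\eps\sum_{\alpha,\beta}(A_{\alpha\beta}^\eps K_\eps D_\beta u,D_\alpha\eta).
\end{equation}
By \eqref{K0} and \eqref{mult}, each term of the second sum has modulus
$$
\lesssim\|\omega^\eps K_\eps D_\beta u\|\,\|\omega_\alpha^\eps D_\alpha\eta\|
\lesssim\|u\|_{H^2}\|\eta\|_{H^1}.
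$$
In the first sum we integrate by parts. The derivatives that fall on
$M^\eps_{j\beta}$ cancel, because $\sum_jD_jM_{j\beta}=0$ by
Lemma~\ref{L-alg}. So this sum equals
$$
\sum_{\alpha,\beta}(M_{\alpha\beta}^\eps S_\eps D_\alpha D_\beta u,\eta).
$$
Here $\ol{M_{\alpha\beta}}=0$ by definition, and
$\|M_{\alpha\beta}/\omega\|_{L_2(\Omega)}\lesssim1$ by \eqref{size}. By
\eqref{S3}, the modulus of the sum is $\lesssim\eps\|u\|_{H^2}\|\D\eta\|$.
\end{proof}

\subsection{Proof of Lemma~\ref{L-pos}}\label{ss-pos}
Let $u\in H^2(\R^d)$ and $v=u+\eps K_\eps u$. By \eqref{K0} and \eqref{K1},
$v\to u$ weakly in $H^1(\R^d)$ as $\eps\to0$. Using \eqref{res} with $\zeta=0$
and $\eta=v$, and then \eqref{pos}, we obtain
$$
\fb^0[u,u]=\lim\fb^0[u,v]=\lim\fb_\eps[v,v]\ge c_*\liminf\|\D v\|^2
\ge c_*\|\D u\|^2 .
$$
In particular $\fb^0[u,u]$ is real. The lemma follows by density. \qed

\subsection{A priori estimates}
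From now on $\zeta$ is as in the theorems, so $\zeta=\mu^2e^{i\phi}$. We write
$c=c(\phi)$; note that $c\ge1$. For $X,Y\ge0$,
$$
|X-e^{i\phi}Y|\ge\bigl|\operatorname{Im}(e^{-i\phi/2}X-e^{i\phi/2}Y)\bigr|
=(X+Y)\sin(\phi/2)\ge(X+Y)/(2c).
$$
Together with \eqref{pos} and Lemma~\ref{L-pos}, this gives
\begin{equation}\label{coer}
\|\eta\|_{1,\mu}^2\lesssim c\,|\fs_\eps[\eta,\eta]|,\qquad
\|\eta\|_{1,\mu}^2\lesssim c\,|\fs^0[\eta,\eta]|,\qquad\eta\in H^1(\R^d).
\end{equation}
By the Lax--Milgram lemma, $u_\eps$, $u_0$, and $w_\eps$ exist and are unique.
Taking $\eta=u_\eps$ and $\eta=u_0$ in \eqref{weak}, we find
\begin{equation}\label{apr}
\|u_\eps\|_{1,\mu}+\|u_0\|_{1,\mu}\lesssim c\mu^{-1}\|F\| .
\end{equation}
In particular, $B^0u_0=F+\zeta\ol{Q_0}u_0$ has $L_2(\cO)$-norm
$\lesssim c\|F\|$. So \eqref{reg}, \eqref{apr}, and the bounds for $P_\cO$ give
\begin{equation}\label{apr2}
\|\wt u_0\|_{2,\mu}\lesssim c\|F\| .
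\end{equation}
By \eqref{weak}, $\fs_\eps[u_\eps,\eta]=\fs^0[\wt u_0,\eta]$ for
$\eta\in H^1_0(\cO)$. Hence Proposition~\ref{P-res} with $u=\wt u_0$ yields
\begin{equation}\label{interior}
|\fs_\eps[u_\eps-v_\eps,\eta]|\lesssim c\,\eps\|F\|\,\|\eta\|_{1,\mu},
\qquad\eta\in H^1_0(\cO).
\end{equation}

\subsection{Proof of Theorem~\ref{T3}}\label{ss-T3}
The function $\eta=(u_\eps-v_\eps)|_\cO+w_\eps$ belongs to $H^1_0(\cO)$, and
$\fs_\eps[\eta,\eta]=\fs_\eps[u_\eps-v_\eps,\eta]$. By \eqref{coer} and
\eqref{interior}, $\|\eta\|_{1,\mu}\lesssim c^2\eps\|F\|$. \qed

\section{Proof of Theorem~\ref{T2}}\label{s5}

\subsection{The case $\eps\mu>1$}\label{ss-triv}
Here no cancellation is needed. By \eqref{apr}, \eqref{apr2}, \eqref{K0}, and
\eqref{K1},
\begin{align*}
\|u_\eps\|+\|u_0\|&\lesssim c\mu^{-2}\|F\|\le c\,\eps\mu^{-1}\|F\|,\\
\|u_\eps\|_{H^1}+\|v_\eps\|_{H^1}&\lesssim c(\mu^{-1}+\eps)\|F\|
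\le2c\,\eps\|F\| .
\end{align*}
This proves Theorem~\ref{T1} and \eqref{H1} in this case.

\subsection{The main inequality}
Now let $\eps\mu\le1$, and put
$$
\delta=(\eps/\mu)^{1/2}=\eps^{1/2}|\zeta|^{-1/4}\ge\eps,\qquad
\Pi=(\partial\cO)_{(1+r)\eps},
$$
$$
z=\eps K_\eps\wt u_0,\qquad
\theta(x)=\max\{0,\,1-\eps^{-1}\dist(x,\partial\cO)\}.
$$
The Lipschitz function $\theta$ equals $1$ on $\partial\cO$ and vanishes outside
$(\partial\cO)_\eps$, and $|\nabla\theta|\le\eps^{-1}$. Therefore
$$
e:=(u_\eps-v_\eps+\theta z)|_\cO=u_\eps-u_0-((1-\theta)z)|_\cO
$$
belongs to $H^1_0(\cO)$.

\begin{lemma}
If $\eps\mu\le1$, then
\begin{gather}
\|v_\eps\|_{1,\mu,\Pi}+\|\theta z\|_{1,\mu}\lesssim c\,\delta\|F\|,
\label{layer}\\
|\fs_\eps[e,\eta]|\lesssim
c\,\|F\|\bigl(\eps\|\eta\|_{1,\mu}+\delta\|\eta\|_{1,\mu,\Pi}\bigr),
\qquad\eta\in H^1_0(\cO).\label{key}
\end{gather}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{L-strip} with $t=(1+2r)\eps$ to $\wt u_0$ and to $\D\wt u_0$.
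By \eqref{apr2},
$$
\|\wt u_0\|^2_{1,\mu,\Pi^+}\lesssim
\eps\|\D\wt u_0\|\bigl(\|\wt u_0\|_{H^2}+\mu^2\|\wt u_0\|\bigr)
\lesssim c^2\delta^2\|F\|^2 .
$$
Then \eqref{K0} and \eqref{K1} with $G=\Pi$ give
$$
\eps^{-1}\|z\|_{L_2(\Pi)}+\|\D z\|_{L_2(\Pi)}\lesssim c\,\delta\|F\| .
$$
Since $\mu\le\eps^{-1}$ and $|\nabla\theta|\le\eps^{-1}$, these two bounds imply
\eqref{layer}. Next,
$$
\fs_\eps[e,\eta]=\fs_\eps[u_\eps-v_\eps,\eta]+\fs_\eps[\theta z,\eta].
$$
Estimate the first term by \eqref{interior}, and the second by \eqref{bdd} with
$G=(\partial\cO)_\eps$ and by \eqref{layer}. This gives \eqref{key}.
\end{proof}

\subsection{Completion of the proof}
Take $\eta=e$ in \eqref{key}. By \eqref{coer},
$\|e\|_{1,\mu}\lesssim c^2\delta\|F\|$. In $\cO$ we have
$u_\eps-v_\eps=e-\theta z$, so \eqref{layer} yields \eqref{H1}. It also yields
a bound for the solution itself near the boundary:
\begin{equation}\label{bdry}
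\|u_\eps\|_{1,\mu,\Pi}\le\|e\|_{1,\mu}+\|\theta z\|_{1,\mu}
+\|v_\eps\|_{1,\mu,\Pi}\lesssim c^2\delta\|F\|,\qquad\eps\mu\le1 .
\end{equation}

Finally, for any $\eps$ and $\mu$, formula \eqref{prod} shows that the function
\eqref{flux} equals
$$
g^\eps b(\D)(u_\eps-v_\eps)+g^\eps(I-S_\eps)b(\D)\wt u_0
+\eps\sum_kg^\eps b_kK_\eps D_k\wt u_0 .
$$
The first term is controlled by \eqref{H1}. The other two have norm
$\lesssim c\,\eps\|F\|$ by \eqref{S1}, \eqref{K0}, and \eqref{apr2}. \qed

\section{Proof of Theorem~\ref{T1}}\label{s6}

By Subsection~\ref{ss-triv} we may assume that $\eps\mu\le1$. Take
$\eta=R_\eps(\zeta^*)e$. Then $\fs_\eps[e,\eta]=\|e\|^2$. Since
$c(2\pi-\phi)=c(\phi)$, estimate \eqref{apr} gives
$$
\|\eta\|_{1,\mu}\lesssim c\mu^{-1}\|e\| .
$$
The function $\eta$ also solves an equation on the negative axis:
$$
\eta=R_\eps(-\mu^2)\Phi,\qquad\Phi=e+(\zeta^*+\mu^2)Q_0^\eps\eta,\qquad
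\|\Phi\|\lesssim c\|e\| .
$$
At the point $-\mu^2$ the quantities $\mu$, $\delta$, $\Pi$ are unchanged, and
$c(\pi)=1$. So \eqref{bdry} gives
$$
\|\eta\|_{1,\mu,\Pi}\lesssim\delta\|\Phi\|\lesssim c\,\delta\|e\| .
$$
Substituting these two bounds in \eqref{key} and recalling that
$\delta^2=\eps\mu^{-1}$, we obtain
\begin{equation}\label{eL2}
\|e\|\lesssim c^2\eps\mu^{-1}\|F\| .
\end{equation}
In $\cO$ we have $u_\eps-u_0=e+(1-\theta)z$, and
$\|z\|\lesssim c\,\eps\mu^{-1}\|F\|$ by \eqref{K0} and \eqref{apr2}. The theorem
follows. \qed

\section{Further results}\label{s7}

\begin{remark}
The right-hand side in Theorem~\ref{T2} can be replaced by
$$
\bigl(c(\phi)\eps^{1/2}|\zeta|^{-1/4}+c(\phi)^2\eps\bigr)\|F\| .
$$
For $\eps\mu>1$ this was shown in Subsection~\ref{ss-triv}. For $\eps\mu\le1$,
relations \eqref{pos}, \eqref{key}, and \eqref{eL2} give
$$
\|e\|_{1,\mu}^2\lesssim|\fs_\eps[e,e]|+\mu^2\|e\|^2
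\lesssim c\,\delta\|F\|\,\|e\|_{1,\mu}+c^4\eps^2\|F\|^2 .
$$
Hence $\|e\|_{1,\mu}\lesssim(c\,\delta+c^2\eps)\|F\|$, and we conclude as in
Section~\ref{s5}. Theorem~10.1 of \cite{MSu17} gives this estimate and
\eqref{main1} with additional terms, which vanish when $Q_0$ is constant. We see
that these terms can always be dropped.
\end{remark}

\begin{remark}
The theorem in $\R^d$, which is the starting point of \cite{MSu17}, is a
by-product of our argument. For $\cO=\R^d$, estimate \eqref{reg} follows from
Lemma~\ref{L-pos} by the Fourier transform. Subsection~\ref{ss-T3}, with
$P_\cO=I$ and $w_\eps=0$, then gives
$$
\|u_\eps-u_0-\eps K_\eps u_0\|_{1,\mu}\lesssim c(\phi)^2\eps\|F\| .
$$
Together with \eqref{K0} and \eqref{apr}, this yields the estimates of
\cite[Theorems 5.1 and 5.2]{MSu15} for the operator \eqref{B}.
\end{remark}

\end{document}
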